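\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Geom}{\operatorname{Geom}}

\title{\sc Obstructions to Bounded Lettericity\\ and Geometric Griddability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation class is known to be geometrically griddable exactly when its inversion graphs have bounded lettericity. We strengthen this theorem by determining when these properties hold, for all permutation classes and all hereditary graph classes. There are two kinds of obstruction, which we call circuits and ribbons. For finitely based classes we show that circuits alone suffice, and deduce that both properties are decidable. In general, ribbons are needed, and there are uncountably many minimal classes in which the properties fail.
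\end{abstract}

\section{Introduction}

Petkov\v{s}ek's letter graphs~\cite{P} and the geometric grid classes of Albert, Atkinson, Bouvel, Ru\v{s}kuc, and Vatter~\cite{AABRV} both describe combinatorial objects by words over a finite alphabet. Alecu, Ferguson, Kant\'e, Lozin, Vatter, and Zamaraev~\cite{AFKLVZ} proved that a permutation class $\C$ is geometrically griddable precisely when its class $G_\C$ of inversion graphs has bounded lettericity. They left open which classes have these properties, and whether this can be decided from a finite list of forbidden objects. The first question appears as Open Problems~1 and~2 of Alecu and Lozin~\cite{AL}. The second, for permutations, goes back to~\cite{AABRV} and is Question~1 of Braunfeld~\cite{B}.

We answer both questions. Our obstructions are built from finitely many infinite sequences of vertices or entries, called strands. Roughly speaking, the strands of a \emph{ribbon} interleave along a path, while those of a \emph{circuit} interleave around a cycle, in a way that no single linear order can account for. The \emph{length} of either is its number of strands.

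\begin{theorem}\label{thm-main}
The following are equivalent for a permutation class $\C$:
\begin{enumerate}
\item[(a)] $\C$ is geometrically griddable;
\item[(b)] $G_\C$ has bounded lettericity;
\item[(c)] $\C$ contains no circuit, and the ribbons it contains have bounded length.
\end{enumerate}
Moreover, an arbitrary graph class has bounded lettericity if and only if it satisfies~(c).
\end{theorem}

The equivalence of (a) and (b) is the theorem of~\cite{AFKLVZ}, which our proof does not use. A class is \emph{finitely based} if it is defined by finitely many forbidden patterns or induced subgraphs. For these classes we prove more.

\begin{theorem}\label{thm-fb}
A finitely based permutation class is geometrically griddable, and a finitely based graph class has bounded lettericity, if and only if it contains no circuit. Both properties are decidable from the basis.
\end{theorem}

The finite basis hypothesis cannot be removed. Indeed, no countable list of forbidden subclasses characterizes either property.

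\begin{theorem}\label{thm-many}
There are $2^{\aleph_0}$ minimal permutation classes that are not geometrically griddable and contain no circuit, and there are $2^{\aleph_0}$ minimal graph classes of unbounded lettericity that contain no circuit.
\end{theorem}

The closest earlier work is that of Alecu and Lozin~\cite{AL}, who used their \emph{chain circuits} to construct infinitely many minimal classes of unbounded lettericity. Our circuits are a general form of their examples. Characterizations were previously known for cographs~\cite{ALW}, for quasi-chain graphs~\cite{AALM}, and for classes whose prime graphs have bounded lettericity~\cite{FV}.

Sections~\ref{sec-defs} and~\ref{sec-stacks} set up a common language for graphs and permutations and describe the obstructions. The three theorems are proved in Sections~\ref{sec-main}, \ref{sec-fb}, and~\ref{sec-min}, and Section~\ref{sec-end} discusses what remains open.

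\section{Graphs, Permutations, and Lettericity}\label{sec-defs}

Fix a finite set $\Lambda$ with an involution $\lambda\mapsto\lambda^*$. A \emph{structure} is a set $V$ of vertices together with a value $\rho(u,v)\in\Lambda$ for each ordered pair of distinct vertices, such that $\rho(v,u)=\rho(u,v)^*$. Graphs are the structures with $\Lambda=\{0,1\}$ and the trivial involution. A permutation $\pi$ is a structure with $\Lambda=\{1,-1\}^2$, where the involution is negation and
\[
\rho(i,j)=\bigl(\operatorname{sgn}(j-i),\ \operatorname{sgn}(\pi(j)-\pi(i))\bigr).
\]
Its \emph{inversion graph} joins $i$ and $j$ when these two signs differ.

Substructures are always induced, and a \emph{class} is a set of finite structures closed under isomorphism and substructures. We say that a class \emph{contains} an infinite structure if it contains all of its finite substructures. A finite structure over $\{1,-1\}^2$ is a permutation as soon as its three-vertex substructures are, so a finitely based permutation class is also finitely based as a class of structures. A vertex $v\notin A$ \emph{splits} the set $A$ if $\rho(\cdot,v)$ is not constant on $A$.

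A \emph{lettering} of a finite or infinite structure consists of a linear order $\prec$ on its vertices and a partition of them into finitely many \emph{letters}, such that for $u\prec v$ the value $\rho(u,v)$ is a function of the letters of $u$ and $v$. This function is the \emph{decoder}, and the least possible number of letters is the \emph{lettericity}. For graphs this is the usual definition, and the next argument is due to Petkov\v{s}ek~\cite{P}.

\begin{proposition}\label{prop-finite}
For each $r$, there are only finitely many minimal finite structures of lettericity greater than $r$.
\end{proposition}
\begin{proof}
We can add a vertex to a lettering by placing it first, giving it a new letter, and recording its relation to every other vertex in the letter of that vertex. Thus the minimal structures have lettericity at most $|\Lambda|r+1$. If there were infinitely many, then infinitely many would share a decoder. By Higman's lemma~\cite{H}, the word of letters of one would be a subword of that of another, contradicting minimality.
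\end{proof}

This allows us to replace a class by a single structure.

\begin{proposition}\label{prop-infinite}
A class of unbounded lettericity contains an infinite structure that has no lettering.
\end{proposition}
\begin{proof}
Choose members $H_n$ of lettericity greater than $n$. After passing to a subsequence, every finite structure embeds either in all but finitely many $H_n$ or in only finitely many. Let $\mathcal{A}$ be the class of those of the first kind. It has unbounded lettericity by Proposition~\ref{prop-finite}. Given two members of $\mathcal{A}$, the union of copies of them in $H_n$ has bounded size, so one such union occurs infinitely often and belongs to $\mathcal{A}$. Hence $\mathcal{A}$ has an increasing chain whose union contains a copy of every member. This union is the required structure.
\end{proof}

The \emph{standard figure} of a $0/{\pm}1$ matrix $M$ has, in the cell $[k-1,k]\times[\ell-1,\ell]$, the open diagonal of slope $M(k,\ell)$ whenever this entry is nonzero. The class $\Geom(M)$ consists of the permutations that can be drawn on this figure, and a class is \emph{geometrically griddable} if it lies in some $\Geom(M)$. One direction of the next result is the familiar encoding from~\cite{AABRV}.

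\begin{proposition}\label{prop-geom}
A permutation class is geometrically griddable if and only if it has bounded lettericity as a class of structures.
\end{proposition}
\begin{proof}
Given a drawing on a standard figure, order the points by their distances from the centers of their cells, breaking ties arbitrarily. Let the letter of a point record its cell and the signs of its coordinates relative to the center. If $u\prec v$ lie in the same column, then $v$ is to the left of $u$ exactly when it is to the left of its center. Otherwise, their cells determine their horizontal order. Rows are similar, so this is a lettering.

Conversely, take a lettering of a permutation $\pi$ of length $n$ with $r$ letters, and let $\psi(i)$ be the rank of $i$ in its order. Suppose that $i$ and $i'$ are interior local maxima of $\psi$ with the same letter and $\psi(i)<\psi(i')$. Then $\rho(i\pm1,i')=\rho(i\pm1,i)$, which gives the absurdity $i-1<i'<i+1$. Local minima are similar, so the positions divide into at most $2r+1$ intervals on which $\psi$ is monotone. The same holds for the values. Let $c_k,d_\ell\in\{1,-1\}$ be the directions of $\psi$ on the $k$th interval of positions and the $\ell$th interval of values. Place an entry $i$ belonging to these two intervals at
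\[
\bigl(k-\tfrac12,\ \ell-\tfrac12\bigr)+\Bigl(\tfrac{\psi(i)}{n+1}-\tfrac12\Bigr)(c_k,d_\ell).
\]
This draws $\pi$ on the standard figure of the matrix $(c_kd_\ell)$. For fixed $r$ there are finitely many such matrices, and a block diagonal matrix accommodates them all.
\end{proof}

\section{Circuits and Ribbons}\label{sec-stacks}

A \emph{stack} is a structure on $X\times\{1,2,\dots\}$, with $X$ finite, in which $\rho((x,i),(y,j))$ depends only on $x$, $y$, and whether $i<j$, $i=j$, or $i>j$. We denote these three values by $\rho_<(x,y)$, $\rho_=(x,y)$, and $\rho_>(x,y)$. The vertices with first coordinate $x$ form the \emph{strand} $x$, and those with second coordinate $i$ form the $i$th \emph{layer}. Stacks are instances of Pouzet's multichainable structures (see~\cite{O}). Two distinct strands $x$ and $y$ are
\begin{itemize}
\item \emph{homogeneous} if the three values are equal,
\item \emph{matched} if $\rho_=(x,y)$ differs from both other values, and
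\item \emph{linked} otherwise.
\end{itemize}
For linked strands we write $x\to y$ if $\rho_=(x,y)=\rho_<(x,y)$. Exactly one of $x\to y$ and $y\to x$ then holds.

A \emph{ribbon} of length $k$ is a stack with strands $x_1\to x_2\to\cdots\to x_k$, in which all other pairs are homogeneous. A \emph{circuit} of length $k\ge3$ is a stack with strands $x_1\to\cdots\to x_k\to x_1$, in which all other pairs are homogeneous. A circuit of length $2$ consists of two matched strands. There are finitely many ribbons and circuits of each length.

In a graph, each strand is a clique or a co-clique. The edges between linked strands form a half graph, and those between matched strands form a perfect matching or its bipartite complement. The circuits of length $2$ thus give the six classes excluded in Atminas's theorem on partitions into chain graphs~\cite{A}. The stacked paths of Ferguson and Vatter~\cite{FV} come from a circuit of length $4$.

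Since a shortest directed cycle has no chord, we have the following.

\begin{observation}\label{obs-circuit}
If a stack has a matched pair or a directed cycle, then some of its strands form a circuit.
\end{observation}

\begin{proposition}\label{prop-necessary}
A class of lettericity at most $r$ contains no circuit and no ribbon of length greater than $r+1$.
\end{proposition}
\begin{proof}
Suppose that the class contains a circuit or a ribbon, and take a lettering of many of its layers. By Ramsey's theorem, there are three layers, which we renumber $1,2,3$, on which each strand has a single letter and the order of $(x,i)$ and $(y,j)$ depends only on $x$, $y$, and the sign of $j-i$. In particular, $(y,2)$ lies between $(y,1)$ and $(y,3)$. Hence $(x,2)$ is on the same side of $(y,2)$ as it is of one of these two vertices, and no pair is matched.

If $x\to y$, then $(x,2)$ splits $\{(y,1),(y,2)\}$ and so lies between these vertices. Likewise, $(y,2)$ lies between $(x,2)$ and $(x,3)$. Thus linked strands run in the same direction, and after reversing the lettering if necessary, every arc $x\to y$ satisfies
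\[
(y,1)\prec(x,2)\prec(y,2)\prec(x,3).
\]
The middle inequality excludes directed cycles, so our stack is a ribbon $x_1\to\cdots\to x_k$.

For linked $x$ and $y$, we now have $(x,i)\prec(y,j)$ whenever $i<j$. This property of pairs of strands is transitive, as we see by passing through layer $2$, so it holds for all pairs. Therefore whether two strands are linked depends only on their letters. If $s<t<k$, then $x_{t+1}$ is linked to $x_t$ but not to $x_s$. So $x_1,\dots,x_{k-1}$ have distinct letters.
\end{proof}

Now consider a stack contained in a permutation class. Each strand is monotone. Say that $x$ and $y$ \emph{share a column} if $\rho_<(x,y)$ and $\rho_>(x,y)$ differ in their first coordinates. This means that the successive layers of $x\cup y$ proceed from left to right, or that they proceed from right to left. Passing through a middle layer shows that this is an equivalence relation. If two strands do not share a column, then by monotonicity one lies entirely to the left of the other. We define \emph{sharing a row} in the same way. The possibilities for two strands are as follows.
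\begin{itemize}
\item If they share neither, they are homogeneous, both in the stack and in its inversion graph.
\item If they share exactly one, they are linked in both, with the same arc.
\item If they share both, then $\rho_>=-\rho_<$. When $\rho_=\ne\pm\rho_<$, they are matched in both. Otherwise they are linked in the stack and homogeneous in its inversion graph, and we call them \emph{parallel}.
\end{itemize}

The permutation circuits of length $2$ give the sums of $21$ and the skew sums of $12$, which are the obstructions to monotone griddability found by Huczynska and Vatter~\cite{HV}. There is no circuit of length $3$: three pairwise linked strands share a single column or row, and their arcs follow the order of a layer along it. In a circuit or ribbon of length at least $4$, no three strands share a column or a row. Hence no two are parallel, and consecutive strands alternately share columns and rows. The strands thus occupy the cells of a cycle or a path in a grid. Long paths of cells were studied by Jel\'inek, Opler, and Pek\'arek~\cite{JOP}.

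\begin{proposition}\label{prop-transfer}
Let $\C$ be a permutation class. Then $\C$ contains a circuit if and only if $G_\C$ does. For $k\ge4$, the ribbons of length $k$ in $G_\C$ are precisely the inversion graphs of those in $\C$.
\end{proposition}
\begin{proof}
The discussion above takes us from $\C$ to $G_\C$. Conversely, suppose that $G_\C$ contains a stack $S$. Apply Ramsey's theorem to members of $\C$ whose inversion graphs consist of many layers of $S$. As there are finitely many stacks on a given set of strands, we find a stack $S'$ in $\C$ whose inversion graph is $S$. Matched pairs and arcs of $S$ are also present in $S'$, so if $S$ is a circuit then Observation~\ref{obs-circuit} applies. Parallel strands of $S'$ are linked to the same strands in $S$. If $S$ is a ribbon of length at least $4$, there is no such pair, and so $S'$ is a ribbon.
\end{proof}

\section{Proof of the Main Result}\label{sec-main}

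Throughout this section, $\C$ is a class of structures that contains no circuit, and $V$ is an infinite structure contained in $\C$. We first show that $V$ can be lettered near any finite set of ``points at infinity''. We then organize these points into a graph. If that graph has an infinite component we find long ribbons, and otherwise we assemble the local letterings into a lettering of $V$.

\subsection{Local letterings}

For a proper filter $p$ on $V$, write $\lim_{u\to p}f(u)=\lambda$ if $f$ is equal to $\lambda$ on some member of $p$. Call a family of proper filters \emph{tame} if each contains all cofinite sets, any two have disjoint members, and the limits
\[
\rho(u,q)=\lim_{v\to q}\rho(u,v)\qquad\text{and}\qquad \rho_<(p,q)=\lim_{u\to p}\rho(u,q)
\]
exist for all $u\in V$ and all $p,q$ in the family. For example, the nonprincipal ultrafilters form a tame family. Put $\rho_>(p,q)=\rho_<(q,p)^*$. The filters $p$ and $q$, possibly equal, are \emph{linked} if $\rho_<(p,q)\ne\rho_>(p,q)$.

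A \emph{chart} for a finite set $S$ of these filters consists of disjoint sets $T_p\in p$, for $p\in S$, and a linear order $\prec$ on their union, such that for all $p,q\in S$, $u\in T_p$, and $v\in T_q$,
\begin{enumerate}
\item[(C1)] $\rho(u,q)=\rho_<(p,q)$, and
\item[(C2)] if $u\prec v$, then $\rho(u,v)=\rho_<(p,q)$.
\end{enumerate}
It follows that $\rho(u,v)=\rho_>(p,q)$ if $v\prec u$. The first half of the next proof is the usual model-theoretic construction of an indiscernible sequence. The second uses the compatibility digraph of~\cite{AKLZ}.

\begin{proposition}\label{prop-chart}
Every finite subset $S$ of a tame family has a chart.
\end{proposition}
\begin{proof}
Let $p_1,\dots,p_k\in S$, with repetition allowed. We claim that there are sets $A_s\in p_s$ such that any distinct vertices $u_s\in A_s$ can be ordered so that $\rho(u_s,u_t)=\rho_<(p_s,p_t)$ whenever $u_s$ precedes $u_t$. Suppose not. There are finitely many arrays $(\rho(u_s,u_t))$, and filters are closed under intersection, so a single array $\beta$ admitting no such order occurs for every choice of the sets $A_s$.

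Choose tuples $(u_1,\dots,u_k)$ with array $\beta$, one after another. At each step, require that $\rho(u_s,p_t)=\rho_<(p_s,p_t)$ for all $s,t$, and that $u_s\ne w$ and $\rho(w,u_s)=\rho(w,p_s)$ for every vertex $w$ chosen earlier. These requirements only confine $u_s$ to a member of $p_s$. The tuples are the layers of a stack with $\rho_<(s,t)=\rho_<(p_s,p_t)$ and $\rho_=(s,t)=\beta(s,t)$. By Observation~\ref{obs-circuit}, it has no matched pair or directed cycle. A linear order extending its arcs contradicts the choice of $\beta$, proving the claim.

We may therefore choose disjoint sets $T_p\in p$ satisfying (C1), such that any at most $\max(4,|S|)$ vertices of their union can be ordered to satisfy (C2). For distinct $u\in T_p$ and $v\in T_q$, draw an arc $u\to v$ if $p$ and $q$ are linked and $\rho(u,v)=\rho_<(p,q)$. There is exactly one arc between $u$ and $v$ when $p$ and $q$ are linked, and an order satisfies (C2) exactly when it extends the arcs. A shortest directed cycle would be chordless and longer than $\max(4,|S|)$, so two of its vertices would lie in the same $T_p$. Ignoring directions, these two vertices have the same neighbors apart from each other, which is impossible in a chordless cycle of length at least $5$. Thus the arcs extend to a linear order.
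\end{proof}

\subsection{A monotone partition}

We next obtain an analogue of a monotone gridding, related to the partitions of Atminas~\cite{A} and of Alecu and Lozin~\cite{AL}. We use the compactness of the space of ultrafilters: if a member of every ultrafilter is chosen, then finitely many of the chosen sets cover $V$. Similarly, if a rectangle $A\times B$ with $A\in p$ and $B\in q$ is chosen for every pair $(p,q)$, then finitely many of these cover $V\times V$.

\begin{proposition}\label{prop-partition}
There is a partition of $V$ into finitely many linearly ordered parts such that
\begin{enumerate}
\item[(M1)] within each part, $\rho(u,v)$ is the same for all $u<v$; and
\item[(M2)] for distinct parts $A$ and $B$, there is a linear order on $A\cup B$, inducing on each part its order or the reverse, such that $\rho(u,v)$ for $u\in A$ and $v\in B$ depends only on which of $u,v$ comes first.
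\end{enumerate}
\end{proposition}
\begin{proof}
We first show that every ultrafilter $p$ has a linearly ordered member $A$ satisfying (M1) and
\begin{equation}\label{eq-once}
\text{for each $v\notin A$, the function $\rho(\cdot,v)$ changes value at most once along $A$.}
\end{equation}
This is trivial if $p$ is principal. Otherwise, let $E(v)=\{u\ne v:\rho(v,u)=\rho(v,p)\}$. Given ultrafilters $q$ and $q'$, take a chart for the nonprincipal members of $\{p,q,q'\}$. If $q$ is principal at $w$, put $T_q=\{w\}$ and shrink $T_p$ to lie in $E(w)$, and do likewise for $q'$. For each $v\in T_q\cup T_{q'}$, conditions (C1) and (C2) show that $E(v)$ meets $T_p\setminus\{v\}$ in a final segment, and that $\rho(\cdot,v)$ is constant on the remainder.

Finitely many of the rectangles $T_q\times T_{q'}$ cover $V\times V$. Let $A$ be the intersection of the corresponding sets $T_p$. Then any two of the sets $E(v)\cap A$, for $v\notin A$, are nested. If $p$ is linked to itself, then by (C2) all these charts induce the same order on $A$, and we use that order. If not, then $\rho$ is constant within $A$, and we use any linear order in which the nested sets are final segments. Either way, (M1) and~\eqref{eq-once} hold.

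Together, these two properties pass to subsets, so compactness gives a finite partition whose parts have both. Using charts for pairs of ultrafilters, we can also cover $V\times V$ by finitely many rectangles on each of which $\rho(u,v)$ depends only on which of $u,v$ comes first in some linear order. (If one ultrafilter is principal, we can make $\rho$ constant.) Refine the partition so that every product of two parts lies in one of these rectangles.

Let $A$ and $B$ be distinct parts. If $\rho$ is constant on $A\times B$, then (M2) is immediate. Otherwise it takes two values $\lambda$ and $\mu$, and the sets $\{u\in A:\rho(u,v)=\lambda\}$, for $v\in B$, are nested. Each is an initial or final segment by~\eqref{eq-once}. A nonempty proper initial segment and a nonempty proper final segment are never nested, so after possibly reversing $A$, all are initial. After possibly reversing $B$, the sets $\{v\in B:\rho(u,v)=\mu\}$ are also initial. Now put $u\in A$ before $v\in B$ if $\rho(u,v)=\lambda$, and after $v$ otherwise. With the orders on $A$ and $B$, this gives a tournament with no directed triangle, which is the order required for (M2).
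\end{proof}

We fix such a partition from now on.

\subsection{Germs}

Let $I$ be a nonempty initial segment of a linear order, and suppose that $I$ has no last element. The nonempty final segments of $I$ are the \emph{tails} of a \emph{germ}. The same construction in the reversed order also defines germs. Equivalently, the germs are the nonprincipal ultrafilters of the Boolean algebra generated by the intervals (convex sets). Distinct germs have disjoint tails. If $A$ is a suborder of $L$, then the convex hulls of the tails of a germ $g$ of $A$ determine a germ $\hat g$ of $L$, and the map $g\mapsto\hat g$ is injective.

Let $\Omega$ be the set of all germs of our parts. A germ \emph{lies in} a set if that set contains one of its tails. The Stone topology makes $V\cup\Omega$ a compact Hausdorff space. The vertices are isolated, so $\Omega$ is compact, and a basic neighborhood of a germ consists of the vertices and germs lying in one of its tails.

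We regard a germ as the filter generated by its tails. These filters form a tame family. Indeed, $\rho(u,\cdot)$ changes value at most once along each part, so $\rho(u,h)$ exists. The function $\rho(\cdot,h)$ inherits this property, because on any three vertices it agrees with some $\rho(\cdot,v)$, and so $\rho_<(g,h)$ exists. Choosing vertices one at a time, each in a sufficiently short tail, gives the following.

\begin{observation}\label{obs-word}
For every word $g_1\cdots g_n$ of germs, there are distinct vertices $v_s$, in any prescribed tails of the $g_s$, such that $\rho(v_s,v_t)=\rho_<(g_s,g_t)$ for $s<t$. Successive vertices for the same germ may be taken to advance toward it.
\end{observation}

In a chart for a set of germs, we always take the sets $T_g$ to be tails, and we also require that
\begin{enumerate}
\item[(C3)] on each $T_g$, the order $\prec$ runs toward $g$.
\end{enumerate}
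To achieve this, add to the digraph in the proof of Proposition~\ref{prop-chart} an arc $u\to u'$ whenever $u'$ is further than $u$ along some $T_g$. If $g$ is linked to itself, then by (M1) these are the arcs already present within $T_g$. A new arc $u\to u'$ followed by any arc $u'\to v$ can be replaced by $u\to v$. This is clear if $v\in T_g$. If $v\in T_h$ with $h\ne g$, then $\rho(u',v)=\rho_<(g,h)$, whereas by (C1) the eventual value of $\rho(\cdot,v)$ along $T_g$ is $\rho_>(g,h)$. There is only one change of value, so $\rho(u,v)=\rho_<(g,h)$. The digraph therefore remains acyclic.

Let $\Gamma$ be the graph on $\Omega$ in which distinct germs are adjacent when they are linked.

\begin{proposition}\label{prop-neighbors}
A germ $g$ has no neighbor in its own part and at most one in each other part. Given a tail $T_h$ of each neighbor $h$, every sufficiently short tail of $g$ is split only by vertices of the sets $T_h$.
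\end{proposition}
\begin{proof}
Let $A$ be the part of $g$. By (M1), distinct germs of $A$ are not linked, and no vertex of $A$ splits an interval of $A$. Let $B$ be another part. We may assume that $\rho$ is not constant on $A\times B$, and we work in the order given by (M2). Let $h$ be a germ of $B$. If $\hat h\ne\hat g$, then a tail of one lies wholly before a tail of the other, so $g$ and $h$ are not linked. If $\hat h=\hat g$, then $\rho_<(g,h)$ and $\rho_>(g,h)$ are the two different values of $\rho$ on $A\times B$, so they are linked.

If some tail of $\hat g$ misses $B$, then $g$ has no neighbor in $B$. Otherwise, the intersections of these tails with $B$ define the unique germ $h$ of $B$ with $\hat h=\hat g$. A vertex of $B$ that splits a tail of $g$ lies in its convex hull, so the last assertion holds in both cases.
\end{proof}

\subsection{Assembling the charts}

\begin{proposition}\label{prop-assemble}
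If every component of $\Gamma$ is finite, then $V$ has a lettering.
\end{proposition}
\begin{proof}
Call $W\subseteq V$ \emph{good} if it has a lettering in which no letter is split by a vertex outside $W$. Singletons are good. We show that every germ lies in a good set.

Take a chart for a component $S$ of $\Gamma$. If $g,h\in S$ are adjacent and $u\in T_g$, then (C1) gives some $v\in T_h$ with $\rho(u,v)=\rho_<(g,h)\ne\rho_>(g,h)$, and so $u\prec v$. By connectivity and (C3), every vertex of the chart is therefore followed by vertices of every tail. By Proposition~\ref{prop-neighbors}, there are tails $T'_g\subseteq T_g$ that are split only by vertices of the chart. Pick a vertex in each $T'_g$, and let $W$ consist of the vertices of the chart that follow all of these. Each $W\cap T_g$ is a tail of $g$ inside $T'_g$, and these sets are the letters of a lettering of $W$. Vertices outside the chart do not split them. The other vertices outside $W$ precede all of $W$, so by (C2) they do not split them either. Thus $W$ is good.

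By compactness, finitely many good sets $W_1,\dots,W_N$ cover $V$. Let $i(v)$ be the least $i$ with $v\in W_i$. Order the vertices first by $i(v)$ and then by the order of $W_{i(v)}$. Let the new letter of $v$ record $i(v)$, its letter in $W_{i(v)}$, and its relation to every letter of every $W_j$ with $j<i(v)$. This is a lettering of $V$.
\end{proof}

\begin{theorem}\label{thm-general}
A class of structures has bounded lettericity if and only if it contains no circuit and its ribbons have bounded length.
\end{theorem}
\begin{proof}
One direction is Proposition~\ref{prop-necessary}. For the other, suppose that $\C$ contains no circuit and has unbounded lettericity, and take $V$ from Proposition~\ref{prop-infinite}. By Proposition~\ref{prop-assemble}, $\Gamma$ has an infinite component. Since $\Gamma$ has bounded degree, it has an induced path $g_1,\dots,g_k$ for every $k$. Applying Observation~\ref{obs-word} to the words $(g_1\cdots g_k)^n$ shows that $\C$ contains a ribbon of length $k$.
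\end{proof}

Theorem~\ref{thm-main} follows from Theorem~\ref{thm-general} and Propositions~\ref{prop-geom} and~\ref{prop-transfer}.

\section{Finitely Based Classes}\label{sec-fb}

We prove the following form of Theorem~\ref{thm-fb}.

\begin{theorem}\label{thm-closing}
Every finitely based class of structures of unbounded lettericity contains a circuit.
\end{theorem}

Suppose that $\C$ is a counterexample, and that its forbidden structures have at most $m$ vertices. As in the last proof, we obtain a structure $V$ whose graph $\Gamma$ has an infinite component, and hence a \emph{ray}, that is, a one-way infinite path. By compactness, this ray nearly returns to itself. We will close it up by a perturbation that cannot be detected on $m$ vertices, in the spirit of the closing lemma of dynamics~\cite{Pugh}. Short cycles of $\Gamma$ could detect a perturbation, so we must choose its location carefully.

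\subsection{Choosing where to cut}

Adjacency in $\Gamma$ is a closed relation. Indeed, germs in the same part are never adjacent, while by (C2) two distinct unlinked germs have tails between which $\rho$ is constant.

\begin{proposition}\label{prop-rigid}
If a connected set of germs lies in the tails of a chart, then it has at most one member in each tail.
\end{proposition}
\begin{proof}
By (C3), every germ lying in one of the tails determines a germ of the order $\prec$, and distinct germs in the same tail determine distinct ones. If two germs determine distinct germs of $\prec$, then a tail of one precedes a tail of the other, so by (C2) they are not linked. Thus all members of a connected set determine the same germ of $\prec$.
\end{proof}

It follows that a limit of paths on $k$ germs is a path. It is certainly a walk, and if it repeated a germ, then a nearby path would violate Proposition~\ref{prop-rigid} in a chart for that walk. The rays therefore form a compact subset of $\Omega^{\mathbb N}$. By Zorn's lemma, there is a minimal closed set $Z\subseteq\Omega$ that contains a ray.

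The \emph{itinerary} of a walk is the sequence of parts it visits. The walks in $\Gamma[Z]$ with a given itinerary form a compact set, and each is determined by its first germ by Proposition~\ref{prop-neighbors}. Hence their first germs form a closed set, and the walk depends continuously on its first germ. Choose $z\in Z$ to minimize the number of itineraries of walks in $\Gamma[Z]$ that start there and have at most $m$ steps. A germ of $Z$ close enough to $z$ admits no such itinerary that $z$ does not, so by minimality it admits exactly the same ones.

Declare two parts \emph{equivalent} if they contain the two neighbors of $z$ on some cycle of length at most $m$ in $\Gamma[Z]$, and take the equivalence relation that this generates. For a tail $U$ of $z$, write $Z\setminus U$ for the set of germs of $Z$ that do not lie in $U$. This is a closed proper subset of $Z$.

\begin{proposition}\label{prop-bypass}
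The following holds for every sufficiently short tail $U$ of $z$. If $z'\in Z$ lies in $U$, then any two of its neighbors in $Z$ that lie in equivalent parts are connected in $\Gamma[Z\setminus U]$.
\end{proposition}
\begin{proof}
Take a chart for one of the finitely many cycles of length at most $m$ through $z$ in $\Gamma[Z]$. If $U\subseteq T_z$ is short enough, then $z'$ starts a walk in $\Gamma[Z]$ with the same itinerary, whose germs lie in the corresponding tails of the chart. By Proposition~\ref{prop-rigid}, this walk ends at $z'$. Its other germs lie outside $T_z$, and they connect the neighbors of $z'$ in the two parts concerned. As $z'$ has at most one neighbor in each part, these connections can be concatenated.
\end{proof}

A \emph{coloring} makes the parts in one equivalence class red and all other parts blue. Vertices and germs take the colors of their parts. An \emph{excursion} from $U$ is a walk in $\Gamma[Z]$ whose two ends are distinct and lie in $U$, and whose inner germs lie outside $U$. It has at least one inner germ, because its ends are in the same part. An end is \emph{red-facing} or \emph{blue-facing} according to the color of the inner germ next to it.

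\begin{proposition}\label{prop-excursion}
Let $U$ be as in Proposition~\ref{prop-bypass}. For some coloring, there is either one excursion with a red-facing end and a blue-facing end, or a pair of excursions of which one has two red-facing ends and the other has two blue-facing ends.
\end{proposition}
\begin{proof}
Take a ray in $\Gamma[Z]$. Call a visit to $U$ a \emph{crossing} if the germs just before and after it lie in inequivalent parts. Proposition~\ref{prop-bypass} lets us bypass every other visit, apart from a possible visit at the start. If there were finitely many crossings, then $\Gamma[Z\setminus U]$ would have an infinite component, and hence a ray, contrary to the minimality of $Z$.

So we may take three consecutive crossings. Bypassing the visits between them gives two excursions. If the first and last inner germs of one of them lie in inequivalent parts, color the class of the first red. Otherwise, each excursion begins and ends by way of a single class. These two classes differ, because the excursions meet at a crossing, and we color one of them red.
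\end{proof}

\subsection{Regluing}

Fix a coloring, and let $A$ be the part of $z$. Suppose that $U$ is a tail of $z$, that $F\subseteq V\setminus U$ is finite, and that $a_1<\cdots<a_n$ and $b_1<\cdots<b_n$ are vertices of $U$, listed in the order of $A$. The associated \emph{regluing} is the structure obtained from $F$ by adding new vertices $c_1,\dots,c_n$, with
\[
\rho(c_i,v)=\begin{cases}\rho(a_i,v)&\text{if $v\in F$ is red,}\\ \rho(b_i,v)&\text{if $v\in F$ is blue,}\end{cases}
\qquad\text{and}\qquad
\rho(c_i,c_j)=\rho(a_i,a_j)=\rho(b_i,b_j).
\]
The last equality holds by (M1). It is here that we use the finite basis.

\begin{proposition}\label{prop-reglue}
For each coloring, there are a tail $U_0$ of $z$ and a set $O\subseteq V$ containing a tail of every germ of $Z$, such that every regluing with $U\subseteq U_0$ and $F\subseteq O$ belongs to $\C$.
\end{proposition}
\begin{proof}
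Suppose that every pair $(U_0,O)$ admits a regluing outside $\C$. Substructures of regluings are regluings, so we may choose one with at most $m$ vertices. It has a new vertex, so $|F|<m$. The pairs $(U_0,O)$ are directed by reverse inclusion. Pass to a subnet on which $F=\{v_1,\dots,v_k\}$ has constant size and each $v_s$ converges in $V\cup\Omega$, say to $g_s$. Every $g_s$ belongs to $Z$, since any point outside $Z$ lies in an interval containing no germ of $Z$, and the complement of that interval is a possible choice of $O$.

Take a chart for $S=\{z,g_1,\dots,g_k\}$, and choose one of our regluings, $H\notin\C$, with $U\subseteq T_z$ and $v_s\in T_{g_s}$ for all $s$. Define $\gamma:H\to S$ by $\gamma(v_s)=g_s$ and $\gamma(c_i)=z$. We will order $H$ so that
\begin{equation}\label{eq-word}
\rho(u,v)=\rho_<(\gamma(u),\gamma(v))\quad\text{whenever $u$ precedes $v$.}
\end{equation}
Observation~\ref{obs-word} then embeds $H$ in $V$, a contradiction.

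Since $|S|\le m$, no component of $\Gamma[S]-z$ contains both a red and a blue neighbor of $z$. Let $S_1$ be the union of the components containing a red neighbor, and let $S_2$ be the union of the others. Let $H_0$, $H_1$, and $H_2$ be the preimages of $\{z\}$, $S_1$, and $S_2$.

A vertex $v\in F$ can split $U$ only if $\gamma(v)$ is a neighbor of $z$. This follows from (M1) when $\gamma(v)=z$, and from (C2) otherwise. Hence the vertices of $F\cap(H_0\cup H_1)$ that split $U$ are red, and replacing each $c_i$ by $a_i$ embeds $H_0\cup H_1$ in the chart. Likewise, replacing each $c_i$ by $b_i$ embeds $H_0\cup H_2$ in the chart. This gives linear orders on these two sets, both satisfying~\eqref{eq-word}.

The two orders agree on $H_0$: by (C3), the vertices of $F\cap T_z$ come first in both, followed by the $c_i$ in the same order. So they have a common linear extension. For $u\in H_1$ and $v\in H_2$, the germs $\gamma(u)$ and $\gamma(v)$ are not linked, so by (C2) either order of $u$ and $v$ satisfies~\eqref{eq-word}.
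\end{proof}

\subsection{Closing a circuit}

\begin{proof}[Proof of Theorem~\ref{thm-closing}]
Choose $U$ short enough for Proposition~\ref{prop-bypass}, and inside the tail $U_0$ of Proposition~\ref{prop-reglue} for each of the finitely many colorings. Take the coloring and the one or two excursions given by Proposition~\ref{prop-excursion}, and the corresponding set $O$. There are equally many red-facing and blue-facing ends, and ends facing the same color are distinct germs. Choose pairwise disjoint tails for the distinct germs of the excursions, inside $U$ for the ends and inside $O\setminus U$ for the inner germs.

The ends need not point in the same direction along $A$. We deal with this by doubling, much as one does for gridding matrices~\cite{AABRV}. Take a positive and a negative copy of each excursion. Each position $x$ in each copy will be a strand. It has a germ $g_x$ and the sign $\sigma_x$ of its copy, and we give it an offset $\theta_x\in(0,1)$. The offsets are distinct and will be specified shortly. For $1\le i\le n$, assign to $(x,i)$ the time
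\[
\sigma_x(i+\theta_x).
\]
List the pairs $(x,i)$ by increasing time, and apply Observation~\ref{obs-word} to the resulting word in the germs $g_x$, using the chosen tails. The comparison between the times of $(x,i)$ and $(y,j)$ depends only on $x$, $y$, and the sign of $j-i$. We thus obtain, inside $V$, the first $n$ layers of a stack that does not depend on $n$. If $x$ and $y$ are consecutive in a copy and $\theta_x<\theta_y$, then their times compare one way for $i\le j$ and the other way for $i>j$. Since their germs are linked, we have $x\to y$.

Each end of an excursion gives two strands, of opposite signs. In the order of $A$, their vertices consist of one strand in layers $n,\dots,1$, followed by the other in layers $1,\dots,n$. Let $a_1<a_2<\cdots$ be all the vertices coming from red-facing ends, and let $b_1<b_2<\cdots$ be those coming from blue-facing ends. Distinct germs were given disjoint tails, so the correspondence $a_s\leftrightarrow b_s$ preserves layers and pairs each red-facing strand with a blue-facing strand. This pairing depends neither on $n$ nor on the offsets.

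Regard the copies as disjoint abstract paths, and identify their ends according to the pairing. The result is a union of cycles. Orient each cycle, and now choose the offsets to increase along each copy in the direction of its orientation.

Let $F$ be the set of vertices of the inner strands, and form the regluing. It belongs to $\C$ by Proposition~\ref{prop-reglue}. Since the pairing preserves layers, the regluing consists of the first $n$ layers of a stack that is again independent of $n$. Each new strand inherits the arc between its red-facing strand and the adjacent red inner strand, as well as the arc between its blue-facing strand and the adjacent blue inner strand. Our oriented cycles are therefore directed cycles of this stack. By Observation~\ref{obs-circuit}, $\C$ contains a circuit, a contradiction.
\end{proof}

\subsection{The decision procedure}

\begin{proof}[Proof of Theorem~\ref{thm-fb}]
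The characterization follows from Theorem~\ref{thm-closing} and Propositions~\ref{prop-geom} and~\ref{prop-necessary}. Suppose that the forbidden structures of $\C$ have at most $m$ vertices. Then $\C$ contains a stack if and only if it contains its first $m$ layers, which we can test. For $k=2,3,\dots$, proceed as follows.
\begin{enumerate}
\item If $\C$ contains a circuit of length $k$, stop and report that its lettericity is unbounded.
\item Otherwise, if $\C$ contains no ribbon of length $k$, stop and report that its lettericity is bounded.
\end{enumerate}
Every circuit or ribbon of length greater than $k$ includes a ribbon of length $k$, so both reports are correct by Theorem~\ref{thm-general}. The procedure stops by Theorem~\ref{thm-closing} if the lettericity is unbounded, and by Proposition~\ref{prop-necessary} if it is bounded.
\end{proof}

\section{Minimal Classes}\label{sec-min}

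By Proposition~\ref{prop-finite}, the intersection of a chain of classes of unbounded lettericity has unbounded lettericity. So every class of unbounded lettericity contains a minimal one.

The finite substructures of any circuit form such a minimal class. Indeed, the members of a proper subclass use a bounded number of complete layers. Once these are deleted, we can letter what remains by its strands, ordering it layer by layer and following the arcs within each layer. Restoring a bounded number of vertices keeps the lettericity bounded.

We now construct minimal classes of another kind. The use of irrational rotations recalls the Sturmian examples of Brignall and Cocks for clique-width~\cite{BC}. For irrational $\alpha\in(0,1/2)$, take a $2\times2$ array of unit cells. Draw the open increasing diagonal in three of them, and in the fourth draw the graph of $t\mapsto t+\alpha\bmod 1$. This graph consists of a \emph{long} open segment and, below it and to its right, a \emph{short} one. Let $\R_\alpha$ be the class of permutations that can be drawn on these five segments. We measure coordinates within cells.

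\begin{proposition}\label{prop-rotation}
The class $\R_\alpha$ contains ribbons of every length, but no circuit. If $x_1\to\cdots\to x_k$ is one of its ribbons, then the number of $s$ for which $x_s$ and $x_{s+4}$ are completely joined in the inversion graph is $\alpha k/2+O(1)$, with an absolute implied constant.
\end{proposition}
\begin{proof}
Start at a point $p_1$ of the figure with coordinates outside $\mathbb Z+\alpha\mathbb Z$. Move alternately horizontally and vertically, each time to the other point of the figure on that line. The points $p_1,p_2,\dots$ travel around the four cells, and each round applies the same rotation by $\alpha$ or $-\alpha$. Hence only consecutive points share a horizontal or vertical line. For $k\ge2$ and small $\delta>0$, the points $p_s+\delta(ki+s)(1,1)$, with $1\le s\le k$ and $1\le i\le n$, form $n$ layers of a fixed ribbon of length $k$.

Now consider any stack in $\R_\alpha$, and let $\varepsilon>0$. By drawing many layers, we can find three in which each strand lies on a single segment and has diameter less than $\varepsilon$. Two strands that share a column have overlapping horizontal ranges. So either they lie on the same segment, in which case they are parallel, or they lie in the two cells of a column and do not share a row. Rows are similar. In particular, no pair is matched.

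In a circuit or ribbon of length $k\ge4$, the strands must therefore travel around the four cells, and each round applies the same rotation by $\alpha$ or $-\alpha$, up to an error of $O(\varepsilon)$. For a circuit, this puts $k\alpha/4$ within $O(k\varepsilon)$ of an integer for every $\varepsilon$, which is impossible.

For a ribbon, let $t_0,\dots,t_n$ be horizontal coordinates of points of the successive strands in the fourth cell, so that $n=k/4+O(1)$. Let $e_j$ be $1$ if the $j$th of these lies on the short segment, and $0$ otherwise. After reversing the numbering if necessary,
\[
t_{j+1}=t_j+\alpha-e_j+O(\varepsilon).
\]
For small $\varepsilon$, this gives $\sum e_j=\alpha k/4+O(1)$, and since $\alpha<1/2$, no two consecutive $e_j$ equal $1$. The strands $x_s$ and $x_{s+4}$ lie in the same cell, and they are completely joined exactly when one is on the long segment and the other is on the short one. This happens $2\sum e_j+O(1)$ times.
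\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-many}]
By Propositions~\ref{prop-necessary}, \ref{prop-transfer}, and~\ref{prop-rotation}, both $\R_\alpha$ and $G_{\R_\alpha}$ have unbounded lettericity and contain no circuit. Choose a minimal class of unbounded lettericity in each. If $\alpha\ne\beta$, then Proposition~\ref{prop-transfer} and the count in Proposition~\ref{prop-rotation} show that $G_{\R_\alpha}$ and $G_{\R_\beta}$ have no sufficiently long ribbon in common. By Theorem~\ref{thm-main}, their intersection has bounded lettericity, and so $\R_\alpha\cap\R_\beta$ is geometrically griddable. Thus different values of $\alpha$ give different minimal classes.
\end{proof}

\section{Concluding Remarks}\label{sec-end}

When our procedure reports that a permutation class is geometrically griddable, a suitable matrix can also be found. Braunfeld~\cite{B} showed that the finite basis of $\Geom(M)$ is computable from $M$, so we may search for a matrix none of whose basis elements lies in the class. Consequently, the size of the matrix needed is bounded by a computable function of the length of the longest basis element of the class.

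Because our proofs rely on compactness, they give no explicit estimate for this function, nor for the running time of the procedure. The main quantitative question is this: if a class of unbounded lettericity is defined by forbidden structures on at most $m$ vertices, how long can its shortest circuit be?

\end{document}
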